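# Solidity of the spectral honeycomb

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang recently proved that regular hexagons give the large-$k$ limit of the energy of spectral minimal $k$-partitions. We use his single-cell inequality to solve the partition problem exactly on a large family of compact surfaces. If a planar domain is a union of $k$ cells of a regular honeycomb, then these cells form its unique minimal $k$-partition. The same holds for sufficiently wide honeycomb cylinders. On every flat torus the hexagonal lower bound holds, with no error term, for all large $k$, and on the hexagonal torus it is attained for infinitely many $k$. The proof localizes Zhang's inequality, without loss, to a disk of universal radius, and then applies unique continuation.

## 1. Introduction

Let $M$ be a compact Riemannian surface, possibly with boundary. A *$k$-partition* of $M$ is a family $P=\{\Omega_i\}_{i=1}^k$ of pairwise disjoint, nonempty, connected open subsets of the interior of $M$, called *cells*. Its *energy* is
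$$\Lambda(P)=\max_i\lambda_1(\Omega_i),$$
where $\lambda_1$ is the first Dirichlet eigenvalue. We write $\mathfrak L_k(M)$ for the infimum of $\Lambda$ over $k$-partitions, and call $P$ *minimal* if it attains this value. Cells that differ by a set of capacity zero are identified.

Helffer, Hoffmann-Ostenhof and Terracini [HHOT] showed that the bipartite minimal partitions are the nodal partitions of Courant-sharp eigenfunctions. For non-bipartite partitions, Berkolaiko, Canzani, Cox and Marzuola [BCCM] showed that Courant-sharp eigenfunctions of the partition Laplacian give minimizers within a class defined by homology.

Global minimality of a non-bipartite partition is known in few cases. These include three lunes on the sphere [HHOT2], parallel strips on thin tori [HHO], and three sectors in the disk [S]. Each of these examples has at most two singular points, whereas minimal partitions with many cells are expected to resemble a honeycomb.

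Let $\mathsf H$ be the regular hexagon with $\lambda_1(\mathsf H)=1$, and let $\mathfrak h=|\mathsf H|\approx 18.59$. The expectation was recently confirmed at the level of energy.

**Theorem 1.1** (Zhang [Z]). *If $\Omega\subset\mathbb R^2$ is open with finite positive area, then $|\Omega|\,\mathfrak L_k(\Omega)/k\to\mathfrak h$. A periodic packing of the plane with $k$ cells per fundamental domain $F$, all of whose lattice translates are disjoint, has energy at least $\mathfrak hk/|F|$.*

The second statement does not cover partitions of a torus. A cell that winds around the torus has no lift that is disjoint from its translates, and such cells can violate the bound (see Section 5.2). Our main result shows that they cannot do so once the torus is large compared with the cells. Let $\operatorname{sys}(T)$ denote the length of the shortest closed geodesic of a flat torus $T$.

**Theorem 1.2.** *There is a universal constant $C_0$ with the following property. Let $T$ be a flat torus, and suppose that $k\operatorname{sys}(T)^2>C_0|T|$. Then every $k$-partition $P$ of $T$ satisfies*
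$$\Lambda(P)\ge \frac{\mathfrak h k}{|T|}.\tag{1.1}$$
*If equality holds and at least one cell is a convex polygon, then $P$ is a regular honeycomb.*

To state the consequence for planar domains, fix a tiling $\mathcal H$ of the plane by translates of $\mathsf H$.

**Definition 1.3.** A *$k$-polyhex* is the union of $k$ distinct closed hexagons of $\mathcal H$.

**Theorem 1.4.** *If $M$ is a $k$-polyhex, then $\mathfrak L_k(M)=1$, and the hexagons of $M$ form its only minimal $k$-partition.*

Here $k$ is arbitrary, $M$ may have holes, and competitors are subject to no topological restriction. In the language that L. Fejes Tóth used for circle packings, the honeycomb is *solid*: finitely many of its cells cannot be replaced by the same number of other cells with eigenvalue at most one. This gives explicit, unique minimal partitions with arbitrarily many triple points.

**Remark 1.5.** The sharp constant comes from the preprint [Z], whose single-cell inequality is computer-assisted and is used here as stated. What is added is an exact localization of that inequality (Proposition 2.2) and the continuation argument of Section 4. The localization in [Z, §1.1] raises each eigenvalue by a small amount, which suffices for the limit but not for (1.1).

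**Remark 1.6.** These results fall short of the two main remaining conjectures. We do not prove the conjecture of Caffarelli and Lin [CL], in which the maximum in $\Lambda$ is replaced by the mean. Nor can we remove the polygonal cell from the equality statement in Theorem 1.2. Thus uniqueness on closed tori, and convergence of minimal partitions of general domains to the honeycomb, are not established here. The constant $C_0$ is effective, but the value given by the proof is very large.

### Outline

In Section 2 we recall Zhang's functional, state the localization result, and deduce (1.1). The localization result is proved in Section 3, and the case of equality is treated in Section 4. In Section 5 we consider planar domains, tori and cylinders, and prove Theorem 1.4.

## 2. The cell functional and proof of the lower bound

### 2.1. The cell functional

Let $0<q<1$ and $c>0$. For a nonempty, bounded, connected open set $U\subset\mathbb R^2$ with closed convex hull $K$, put
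$$v_{q,c}(U)=\inf_Q\Big\{|U|-|K\cap Q|+q|Q|+c\big(n(Q)-6\big)\Big\}.$$
The infimum is over convex polygons $Q$ with nonempty interior, and $n(Q)$ is the number of sides. We have
$$|U|-(1-q)|K|-3c\le v_{q,c}(U)\le |U|-3c.\tag{2.1}$$
The lower bound follows from $|K\cap Q|\le(1-q)|K|+q|Q|$ and $n(Q)\ge3$. The upper bound follows by shrinking a triangle to a point.

Following [Z, (1.4) and (1.8)], set
$$c(q)=\pi q(1-q)\big(0.2545-0.0695(1-q)^2\big),$$
so that $0<c(q)\le 1-q$. For a bounded open set $G$, define
$$F_q(G)=\sup\sum_j v_{q,c(q)}(U_j),$$
where the supremum is over finite, possibly empty, families of disjoint connected open subsets of $G$. This quantity is continuous in $q$ by [Z, §1.2].

**Theorem 2.1** (Zhang [Z]). *There is a positive integrable function $W$ on $(0,1)$ satisfying*
$$\int_0^1qW(q)\,dq=1,\qquad \int_0^1W(q)\big(z-(1-q)\big)_+dq\ge z^2\quad(0\le z\le1),\tag{2.2}$$
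*for which the following hold, with $Z(G)=\int_0^1W(q)F_q(G)\,dq$.*

1. *If $G$ is bounded and open and $\lambda_1(G)<1$, then $Z(G)\ge\mathfrak h$.*
2. *If $G_1,\dots,G_N$ are disjoint open subsets of a square $S$, then $\sum_iF_q(G_i)\le q|S|$ for every $q\in(0,1)$.*

The properties (2.2) follow from [Z, (1.6)–(1.7)]. Statement (1) is [Z, Proposition A], applied to a smooth subdomain of eigenvalue one, which exists by [Z, Lemma 1]. Statement (2) is the estimate obtained in the proof of [Z, Lemma 2] from a separation lemma of Heppes and Euler's formula. That lemma assumes $\lambda_1(G_i)=1$, but uses this assumption only for a boundary correction that we have dropped.

Directly from its definition, $Z$ is nonnegative and monotone under inclusion. It also satisfies
$$Z(G\cup G')\ge Z(G)+Z(G')\quad\text{if }G\cap G'=\varnothing.\tag{2.3}$$

The next result says that the full value $\mathfrak h$ is already collected in a disk of fixed size. We write $B_r(y)$ for an open disk and $B_r=B_r(0)$.

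**Proposition 2.2.** *There is a universal $R\ge16$ with the following property. Let $u\colon\mathbb R^2\to[0,1]$ be Lipschitz with $u(0)=1$. Suppose that $-\Delta u=\mu u$ on $D=\{u>0\}$, for some $0\le\mu\le1$. Then*
$$Z(D\cap B_R)\ge\mathfrak h.$$

The set $D$ may be unbounded. The eigenvalue of $D\cap B_R$ may be larger than one, so Theorem 2.1(1) does not apply to it directly.

### 2.2. Proof of the lower bound

Set $C_0=4R^2/\mathfrak h$, and suppose that (1.1) fails. Choose
$$\Lambda(P)<\lambda<\mathfrak hk/|T|$$
so close to the upper value that $\lambda\operatorname{sys}(T)^2>4R^2$. After rescaling we have $\lambda=1$, and hence
$$\Lambda(P)<1,\qquad |T|<\mathfrak hk,\qquad \operatorname{sys}(T)>2R.$$

Each cell contains a smoothly bounded connected subdomain with eigenvalue less than one. Normalize its ground state to have maximum one, extend it by zero, and lift it to a periodic Lipschitz function $u_i$ on $\mathbb R^2$. Let $x_i$ be a maximum point of $u_i$, and put
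$$G_i=\{u_i>0\}\cap B_R(x_i).$$
Proposition 2.2 gives $Z(G_i)\ge\mathfrak h$.

Distinct lattice translates of $G_i$ are disjoint, since $\operatorname{sys}(T)>2R$. Translates of $G_i$ and $G_j$ are disjoint for $i\ne j$, since they project into different cells. A square of side $s$ contains $s^2/|T|+O(s)$ translates of each $G_i$. Applying Theorem 2.1(2) and letting $s\to\infty$, we obtain
$$\sum_{i=1}^kF_q(G_i)\le q|T|.$$
Integrating against $W$ and using (2.2) gives $\mathfrak hk\le|T|$, a contradiction. This proves (1.1). $\square$

## 3. Localization

In this section we prove Proposition 2.2. Cutting $D$ along a circle on which $u$ is small lowers the bound for $Z$ by an amount that is quadratic in $u$. On the other hand, any point of $D$ beyond that circle contributes to $Z$ an amount of order at least $u^{1/4}$. If the proposition failed, these two estimates would force $u$ to vanish on an annulus.

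Throughout, $C$ denotes a universal positive constant that may change from line to line.

### 3.1. The cost of a cut

**Lemma 3.1.** *Let $w=\int_0^1W$. Every nonempty bounded open set $G$ satisfies*
$$Z(G)\ge\mathfrak h-\big(\lambda_1(G)-1\big)_+\big(\mathfrak h+w|G|\big).$$

*Proof.* Let $t>\max\{1,\lambda_1(G)\}$. Then $\lambda_1(\sqrt t\,G)<1$, so $Z(\sqrt t\,G)\ge\mathfrak h$.

Write $c=c(q)$. For a connected open set $U\subset G$, scaling gives
$$v_{q,c}(\sqrt t\,U)=t\,v_{q,c/t}(U).$$
If this number is positive, then $|U|>3c/t$ by (2.1). Since $n(Q)-6\ge-3$ for every polygon $Q$, it follows that
$$v_{q,c}(U)\ge v_{q,c/t}(U)-3\Big(c-\frac ct\Big)\ge\frac1t\,v_{q,c}(\sqrt t\,U)-(t-1)|U|.$$
Only sets with positive value are needed in the supremum defining $F_q(\sqrt t\,G)$. Summing over a disjoint family therefore gives
$$F_q(G)\ge t^{-1}F_q(\sqrt t\,G)-(t-1)|G|.$$
Integrate against $W$, use $t^{-1}\ge1-(t-1)$, and let $t$ decrease to $\max\{1,\lambda_1(G)\}$. $\square$

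From now on, $u$ and $D$ are as in Proposition 2.2. We will use a mean value inequality. Suppose that $f\ge0$ is continuous near $\overline{B_\rho(z)}$, where $\rho\le1$, and that $f$ is smooth with $-\Delta f\le f$ wherever it is positive. Then $f(x)e^s$ is subharmonic in the three variables $(x,s)$. Averaging over the ball of radius $\rho$ centered at $(z,0)$ gives
$$f(z)\le\frac{3e}{2\pi\rho^2}\int_{B_\rho(z)}f\le\frac2{\rho^2}\int_{B_\rho(z)}f.\tag{3.1}$$
Taking $f=u$, $z=0$, $\rho=1$ and applying the Cauchy–Schwarz inequality, we get
$$\int_{B_1}u^2\ge\frac1{4\pi}.\tag{3.2}$$

For $r\ge1$ and $0<d\le1$, define
$$m(r,d)=\max\{u(z):r\le|z|\le r+d\}.$$

**Lemma 3.2.** *For $r\ge1$ and $0<d\le1$,*
$$Z(D\cap B_{r+d})\ge\mathfrak h-C\,\frac{(r+d)^3}{d}\,m(r,d)^2.$$

*Proof.* Let $\chi$ be the radial function that equals one on $B_r$, vanishes outside $B_{r+d}$, and is linear in $|z|$ in between. Both $\chi u$ and $\chi^2u$ belong to $H^1_0(D\cap B_{r+d})$. Testing the equation for $u$ with $\chi^2u$ gives
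$$\int|\nabla(\chi u)|^2=\mu\int\chi^2u^2+\int|\nabla\chi|^2u^2.$$
The last integral is at most $2\pi(r+d)\,m(r,d)^2/d$. Together with (3.2), this yields
$$\lambda_1(D\cap B_{r+d})\le1+8\pi^2(r+d)\,m(r,d)^2/d.$$
Now apply Lemma 3.1, noting that $|D\cap B_{r+d}|\le\pi(r+d)^2$. $\square$

### 3.2. The value of a small piece

**Lemma 3.3.** *For every $y\in\mathbb R^2$ and $0<d\le1$,*
$$Z\big(D\cap B_d(y)\big)\ge C^{-1}d^4\,u(y)^{1/4}.$$

*Proof.* We may assume $u(y)>0$. Let $V$ be the component of $D\cap B_d(y)$ that contains $y$. Since $u$ vanishes on $\partial V\cap B_d(y)$, the function $f=u\mathbf 1_V$ is continuous on $B_d(y)$, and (3.1) applies to it.

Put $\rho=d/9$ and $s_j=\max\{f(z):|z-y|\le j\rho\}$. By (3.1),
$$s_j\le2\rho^{-2}|V|\,s_{j+1}\qquad(0\le j\le7).$$
Since $s_0=u(y)$ and $s_8\le1$, we conclude that
$$|V|\ge\frac{d^2}{162}\,u(y)^{1/8}.\tag{3.3}$$

The convex hull of $V$ has area at most $\pi$, and $c(q)\le1-q$. Thus (2.1) gives
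$$F_q(V)\ge\big(|V|-(\pi+3)(1-q)\big)_+.$$
Using (2.2) with $z=|V|/(\pi+3)$, we find $Z(V)\ge|V|^2/(\pi+3)$. The lemma follows from (3.3) and the monotonicity of $Z$. $\square$

### 3.3. Proof of Proposition 2.2

Let $R\ge16$ and assume that
$$Z(D\cap B_R)<\mathfrak h.\tag{3.4}$$
We will reach a contradiction when $R$ exceeds a universal constant, using an iteration of De Giorgi type.

For $r\le R-1$ put
$$N(r)=\max\{u(y):r\le|y|\le R-1\}.$$
Suppose that $r\ge1$, $0<d\le1$ and $r+2d\le|y|\le R-1$. The disks $B_{r+d}$ and $B_d(y)$ are then disjoint subsets of $B_R$. By (2.3), (3.4) and Lemmas 3.2 and 3.3,
$$\mathfrak h>\mathfrak h-CR^3d^{-1}m(r,d)^2+C^{-1}d^4u(y)^{1/4}.$$
Maximizing over $y$, we obtain a universal constant $C_1$ such that
$$N(r+2d)\le C_1R^{12}d^{-20}\,m(r,d)^8.\tag{3.5}$$

To start the iteration we need an annulus on which $u$ is small. For $1\le j\le\lfloor R/8\rfloor$, let $y_j$ maximize $u$ on $\{4j\le|z|\le4j+1\}$. The disks $B_1(y_j)$ are disjoint and lie in $B_R$. Therefore (2.3), (3.4) and Lemma 3.3 give
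$$\sum_ju(y_j)^{1/4}\le C.$$
Hence $m(4j,1)\le CR^{-4}$ for some $j$. Set $r_0=4j+2$. By (3.5) there is a universal constant $C_2$ such that
$$N(r_0)\le\varepsilon:=C_2R^{-20}.$$

Define $r_{l+1}=r_l+2^{1-l}$ for $l\ge0$. These radii increase to $r_\infty=r_0+4$, and $r_\infty\le R/2+6\le R-2$. Since $m(r_l,2^{-l})\le N(r_l)$, inequality (3.5) gives
$$N(r_{l+1})\le C_1R^{12}\,2^{20l}N(r_l)^8.$$
Choose $R$ so large that $8C_1R^{12}\varepsilon^7\le1$. If $N(r_l)\le\varepsilon2^{-3l}$, then
$$N(r_{l+1})\le C_1R^{12}\varepsilon^8\,2^{-4l}\le\varepsilon2^{-3(l+1)}.$$
By induction $N(r_l)\to0$, so $N(r_\infty)=0$. In particular $m(r_\infty,1)=0$. Lemma 3.2 now gives $Z(D\cap B_{r_\infty+1})\ge\mathfrak h$, contradicting (3.4). $\square$

## 4. The case of equality

We use the regularity theorem for minimal partitions from [HHOT]; see also [HHO, BL] for flat tori.

**Theorem 4.1.** *Let $P=\{\Omega_i\}$ be a minimal $k$-partition of a flat torus, with $k\ge2$. After the cells are modified on sets of capacity zero, there are Lipschitz functions $u_i\ge0$ with the following properties.*

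1. *$\Omega_i=\{u_i>0\}$, and $-\Delta u_i=\Lambda(P)u_i$ in $\Omega_i$.*
2. *The complement of $\bigcup_i\Omega_i$ is a finite union of regular curves. They meet at finitely many singular points, where at least three arcs form equal angles.*
3. *Near any other point of these curves, the two sides belong to distinct cells $\Omega_i$ and $\Omega_j$, and $u_i-u_j$ solves the equation in (1) across the curve.*

Assume that equality holds in Theorem 1.2, and rescale so that $\Lambda(P)=1$ and $|T|=\mathfrak hk$. Then $\operatorname{sys}(T)>2R$, so $T$ contains an embedded disk of radius $R$, and hence $k\ge2$. By (1.1), $P$ is minimal.

Let $u$ be the lift of $\sum_iu_i$ to the plane, and call the components of $\{u>0\}$ *tiles*. On each tile $-\Delta u=u$, so $u$ is real analytic there.

**Lemma 4.2.** *Suppose that a tile $Q$ is a convex polygon, and let $\sigma$ be the reflection in one of its sides. Then $\sigma Q$ is also a tile.*

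*Proof.* Choose a nonsingular point $x$ in the relative interior of that side, and let $Q'$ be the tile on the other side of $x$. In a small disk centered at $x$, let $f$ equal $u$ on the side of $Q$ and $-u$ on the other side. By Theorem 4.1(3), $-\Delta f=f$ in this disk.

The solution $f+f\circ\sigma$ vanishes on the diameter fixed by $\sigma$, together with its normal derivative. It is therefore identically zero, and so $u=u\circ\sigma$ near $x$.

Let $G$ be the component of $Q'\cap\sigma Q$ that contains the half-disk opposite $Q$. Both $u$ and $u\circ\sigma$ are analytic on $G$, so they agree on $G$, and by continuity on $\overline G$.

A point of $\partial G$ lies on $\partial Q'$ or on $\partial(\sigma Q)$. One of the two functions vanishes there, and hence both do. Such a point belongs to neither $Q'$ nor $\sigma Q$. Thus $G$ is open and relatively closed in each of these connected sets, and $Q'=G=\sigma Q$. $\square$

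*End of the proof of Theorem 1.2.* By hypothesis, one cell is the injective image of an open convex polygon $Q$. Its ground state, extended by zero, is continuous and is unaffected by the modification in Theorem 4.1. Hence $Q$ is a tile, and $\lambda_1(Q)=1$.

Suppose first that $Q$ is a regular hexagon. Repeated use of Lemma 4.2 shows that every hexagon of the honeycomb containing $Q$ is a tile. There is no room for other tiles, so $P$ is the quotient of this honeycomb.

In general, consider all tiles obtained from $Q$ by repeated reflection in sides. They are congruent and pairwise disjoint, so they form a locally finite family. The union of their closures is closed, and its boundary is contained in the discrete set of their vertices. This union is therefore the whole plane.

Thus every tile is congruent to $Q$. A bounded tile is not invariant under a nonzero translation, so it projects injectively onto a cell. It follows that $|Q|=|T|/k=\mathfrak h$.

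Each corner of $Q$ is a singular point, so by Theorem 4.1(2) its angle is at most $2\pi/3$. Hence $Q$ has at most six sides. The polygonal Faber–Krahn inequality [L, Theorem 1.1] (see also [W]) states that such a polygon satisfies $|Q|\lambda_1(Q)\ge\mathfrak h$, with equality only for the regular hexagon. We are therefore in the first case. $\square$

## 5. Applications

### 5.1. Planar domains

*Proof of Theorem 1.4.* The hexagons of $M$ form a $k$-partition of energy one. Let $P$ be any $k$-partition of $M$ with $\Lambda(P)\le1$.

Let $\mathcal L$ be the translation lattice of $\mathcal H$, and put $T=\mathbb R^2/n\mathcal L$. For large $n$, the set $M$ embeds in $T$ as a proper subset, and $\operatorname{sys}(T)^2>C_0\mathfrak h$.

Adjoin to $P$ the $n^2-k$ hexagons of $T$ that lie outside $M$. The result is an $n^2$-partition of $T$ with energy one, while $|T|=\mathfrak hn^2$. It attains equality in (1.1) and contains a hexagon of $\mathcal H$. By Theorem 1.2 it is the quotient of $\mathcal H$. Hence $P$ consists of the hexagons of $M$. $\square$

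This argument uses only the first case in Section 4, and so does not need the polygonal Faber–Krahn inequality.

The partition is non-bipartite as soon as three hexagons of $M$ share a vertex. For example, a central hexagon surrounded by $m$ complete rings has $k=3m^2+3m+1$ cells and $6m^2$ interior triple points.

Let $\Gamma$ be the union of the interior edges of $M$. The sum of the equally normalized hexagonal ground states has matching outward normal derivatives along $\Gamma$, so it is an eigenfunction of the partition Laplacian $-\Delta^\Gamma$ of [BCCM]. Theorem 1.4 shows that its nodal partition is minimal among all $k$-partitions, whether or not their boundary sets contain a cut homologous to $\Gamma$.

### 5.2. The torus

Let $\omega=e^{i\pi/3}$. The *hexagonal torus* $T_\omega=\mathbb C/\mathbb Z[\omega]$ has area $\sqrt3/2$ and systole one.

**Theorem 5.1.** *Let $k=a^2+ab+b^2$ with $a,b\in\mathbb Z$, and suppose $k>\sqrt3\,C_0/2$. Then*
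$$\mathfrak L_k(T_\omega)=\frac{2\mathfrak h}{\sqrt3}\,k,$$
*and this value is attained by a regular honeycomb.*

*Proof.* Put $\alpha=a+b\omega$, so that $|\alpha|^2=k$. The lattice $\alpha^{-1}\mathbb Z[\omega]$ contains $\mathbb Z[\omega]$ with index $k$. Its Voronoi cells descend to a $k$-partition of $T_\omega$ by regular hexagons, with energy $\mathfrak hk/|T_\omega|$. This partition is minimal by Theorem 1.2. $\square$

Minimal partitions of this one surface are thus known for infinitely many $k$. The same holds for $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ whenever $\tau\in\mathbb Q(\omega)\setminus\mathbb R$, since the period lattice is then contained in $n^{-1}\mathbb Z[\omega]$ for infinitely many $n$. Such tori are dense in the moduli space of flat tori.

The hypothesis of Theorem 1.2 has the correct form. On the rectangular torus with sides $1$ and $\ell\le1$, it reads $k\ell>C_0$. For $k\ge2$, the partition into $k$ equal strips of width $1/k$ has energy $\pi^2k^2$. This violates (1.1) whenever $k\ell<\mathfrak h/\pi^2$.

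### 5.3. The cylinder

**Theorem 5.2.** *Let $p$ be a period of $\mathcal H$ with $|p|^2>C_0\mathfrak h$, and let $M$ be a union of $k$ closed hexagons in the cylinder $\mathbb R^2/\mathbb Zp$. Then these hexagons form the unique minimal $k$-partition of $M$.*

*Proof.* Choose a period $p'$ independent of $p$, and put $T=\mathbb R^2/(\mathbb Zp+\mathbb Znp')$. For large $n$ we have $\operatorname{sys}(T)=|p|$, and $M$ embeds in $T$ as a proper subset. The proof of Theorem 1.4 now applies without change. $\square$

The competitors in Theorem 5.2 include partitions in which a cell winds around the cylinder. These are the competitors excluded by the homological hypothesis in the cylinder theorem of [BCCM, §6.4].
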